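\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\tG}{\widetilde G}
\newcommand{\tB}{\widetilde B}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newenvironment{st}[1]{\medskip\par\noindent{\bf #1}\ \it}{\medskip\par}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{2mm}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip{\it #1}\hspace{1mm}}

\begin{document}
\title{On the Smith--Thom inequality for orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrosi and de Gaay Fortman conjectured that the total mod $2$ Betti
number of the real locus of a Deligne--Mumford stack is at most that of its
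inertia. We treat both as spaces of orbifold maps, and disprove the
conjecture. The Betti number of the inertia can stay equal to $6$ while that
of the real locus grows without bound, and there are also counterexamples
among projective orbifolds. We then prove a replacement: the rational Betti
numbers of the real locus are bounded by mod $2$ orbifold $K$-theory. Finally,
we establish the original inequality for all smooth curves, and when no
isotropy group has order divisible by $4$. Both of these results are sharp.
\end{abstract}

\maketitle

\section{Introduction}

The topology of a real algebraic variety is constrained by that of its
complexification. Write $h(T)=\dim H^*(T;\F_2)$ and $h_\Q(T)=\dim H^*(T;\Q)$.
For an involution $\sigma$ of a finite complex $T$ one has
$$
h(T^\sigma)\le h(T), \leqno(1.1)
$$
see \cite{Fl} or \cite[Ch.~III]{Br}. For complex conjugation this is the
Smith--Thom inequality $h(X(\R))\le h(X(\C))$, cf.\ \cite{Th}. It extends
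Harnack's bound on the number of ovals of a curve, and is the starting point
for the topological study of real varieties.

This paper concerns the corresponding question for orbifolds. We show that the
conjectured extension of $(1.1)$ is false, find where it begins to fail, and
prove an inequality which takes its place.

\head{A brief history of the problem.}
A complex object may have several real forms. For this reason the real locus
of a moduli stack does not embed in the complex moduli space, and $(1.1)$ does
not apply to it. For instance, the moduli space of real elliptic curves has two
components, while the complex one is contractible.

Let $\X$ be a separated Deligne--Mumford stack of finite type over $\R$. Denote
by $|\X(\R)|$ the space of isomorphism classes of real points, and by $|I\X|$
the coarse space of complex points of the inertia stack. Ambrosi and de Gaay
Fortman \cite{AG1,AG2} conjectured that
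$$
h(|\X(\R)|)\le h(|I\X|). \leqno(1.2)
$$
For a variety this is the Smith--Thom inequality. They proved $(1.2)$ in
dimension zero and for several families. Among these are the quotients of a
smooth curve by a finite group scheme which is abelian or acts faithfully. We
know of no earlier counterexample.

\head{Real points and constant loops as maps.}
Both spaces in $(1.2)$ can be described in the language of W.~Chen \cite{Ch}. There a map of orbifolds is an
equivalence class of groupoid homomorphisms, given locally by a pair
$(f,\rho)$ in which $\rho$ is a homomorphism of local groups. The maps
themselves form an orbifold. If the domain is a point with isotropy group
$\Pi$, written $B\Pi$, then a map is a point $y$ of the target together with a
homomorphism from $\Pi$ to the isotropy group of $y$. The case $\Pi=\Z$ gives
the constant twisted loops, that is, the inertia. On the other hand,
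conjugation defines a quotient orbifold $\X(\C)/C_2$ lying over $BC_2$, and the
real points of $\X$ are the sections of this projection.

Thus $(1.2)$ compares two mapping spaces, and their topology depends on how
$\rho$ varies in families. Consider a point with isotropy group $\mu_4$. It has
two real forms and carries four constant loops. The automorphism
$a\mapsto a^{-1}$ preserves both real forms but exchanges two of the loops. If
it occurs as a monodromy along a stratum, the real locus sees the stratum
itself, whereas these two loops see only a double cover, whose mod $2$
cohomology may be far smaller. This produces the main counterexamples.

The same description fits the positive result. A section over $BC_2$ is in
particular a twisted loop in $\X(\C)/C_2$, and so it is detected by the
$K$-theory of this quotient. We use the explicit form of these spaces, given in
\S2.1, throughout.

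\head{Summary of main results.}
We work in the following topological setting.

\begin{st}{Definition 1.1}
A real orbispace $\X$ is given by a Lie group $\tG$, a continuous surjection
$\varepsilon:\tG\to\{\pm1\}$, and a proper $\tG$-space $Y$ with finite isotropy
groups. We put $G=\ker\varepsilon$, call the groups $G_y$ the isotropy groups
of $\X$, and call the elements of $\tG\setminus G$ odd. We say that $\X$ has a
finite model if it can be presented with $\tG$ compact and with $Y$
equivariantly deformation retracting onto a finite $\tG$-CW complex. In this
case $K^*(\X)=K^0_G(Y)\oplus K^1_G(Y)$.
\end{st}

The spaces $|I\X|$, $|\X(\R)|$ and $|[B\Pi;\X]|$ are written out in \S2.1.
Smooth proper stacks, smooth curves, and quotients of quasi-projective
varieties by finite group schemes all have finite models (Proposition 2.2.1).

\begin{st}{Theorem 1.2}
The inequality $(1.2)$ is false. More precisely, the following separated
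Deligne--Mumford stacks over $\R$ exist.
\begin{itemize}
\item[(1)] For each $N\ge1$, a quotient $\X_N$ of a smooth affine variety by a
group scheme of order $8$, with trivial generic isotropy, such that
$$
h(|I\X_N|)=6,\qquad h(|\X_N(\R)|)=2N+4 .
$$
Moreover, $h(|[B\Pi;\X_N]|)$ is finite and independent of $N$ for every
finitely generated group $\Pi$.
\item[(2)] A smooth proper surface with projective coarse space and isotropy
groups $\Z/2$ and $\Z/4$, such that $h(|I\X|)=40$ and $h(|\X(\R)|)=48$.
\item[(3)] Smooth proper stacks with projective coarse space and trivial
generic isotropy, for which $h(|\X(\R)|)/h(|I\X|)$ is arbitrarily large.
\item[(4)] A quotient of a singular affine curve by $(\Z/2)^2$, such that
$h(|I\X|)=6$ and $h(|\X(\R)|)=8$.
\item[(5)] Quotients of singular affine surfaces by $(\Z/2)^2$, such that
$|I\X|$ consists of four contractible components and $|\X(\R)|$ has arbitrarily
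many components.
\end{itemize}
\end{st}

By (1), the conjecture cannot be repaired by inserting a constant, nor by
replacing loops with maps from another $B\Pi$. What is missing from the
right-hand side of $(1.2)$ is the torsion in $K$-theory.

\begin{st}{Theorem 1.3}
Let $\X$ be a real orbispace with a finite model. Let $\tau$ be the number of
nontrivial cyclic summands of $2$-power order in a primary decomposition of
$K^*(\X)$. Then
$$
h_\Q(|\X(\R)|)\le \rank K^*(\X)+2\tau=h_\Q(|I\X|)+2\tau .
$$
\end{st}

The original inequality does hold in two general situations.

\begin{st}{Theorem 1.4}
The inequality $(1.2)$ holds in each of the following cases.
\begin{itemize}
\item[(1)] $\X$ is a smooth separated Deligne--Mumford stack of finite type and
of dimension at most one over $\R$.
\item[(2)] $\X$ has a finite model, and none of its isotropy groups has order
divisible by $4$.
\end{itemize}
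\end{st}

\noindent{\bf Remark 1.5}
(1) Theorem 1.2 (2) and (4) show that Theorem 1.4 is sharp. Its first part
extends neither to smooth surfaces nor to singular curves. Its second part
fails as soon as either group of order $4$ is allowed as an isotropy group.

(2) Theorem 1.3 applies to the moduli stacks of smooth curves of genus at least
$2$ and of principally polarized abelian varieties. Level structures present
both as finite quotients of quasi-projective varieties.

(3) Rational coefficients are needed in Theorem 1.3, even for varieties. The
complement of the quadric $\sum x_i^2=0$ in $\P^N$ has real locus $\R\P^N$, and
its complex points retract onto $\R\P^N$. Here $\rank K^*+2\tau\le4$, while
$h(\R\P^N)=N+1$.

(4) When all isotropy groups are trivial, Theorem 1.3 is the lowest case of the
chromatic Floyd inequalities of Kuhn and Lloyd \cite{KL}, see also \cite{BK}.
Comparing a generic rank with a mod $2$ dimension by means of a Gysin sequence
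is a familiar device of Smith theory. We combine it with the orbifold Chern
character of \cite{AS,AR}. \eop

Here is the plan of the paper. Section 2 describes the mapping spaces involved
and provides finite models. Section 3 opens with four lemmas in \S3.1, after
which Theorems 1.2, 1.3 and 1.4 are proved in \S3.2, \S3.3 and \S3.4.

\section{Real orbispaces}

\subsection{Maps from one-point orbifolds}

Let $\X$ be a real orbispace. The space underlying the orbispace of maps from
$B\Pi$ to $[Y/G]$ is
$$
|[B\Pi;\X]|=\{(y,\rho)\mid y\in Y,\ \rho\in\operatorname{Hom}(\Pi,G_y)\}/G,
\qquad |I\X|=|[B\Z;\X]|, \leqno(2.1.1)
$$
where $G$ acts on $\rho$ by conjugation. These are the generalized twisted
sectors of \cite{Ta,FS}. The sections of $[Y/\tG]\to BC_2$ form the space
$$
|\X(\R)|=\{(y,s)\mid y\in Y,\ s\in\tG_y \mbox{ odd},\ s^2=1\}/G. \leqno(2.1.2)
$$
If $G$ is finite, these spaces decompose into {\it sectors}:
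$$
|I\X|=\bigsqcup_{(g)}Y^g/Z_G(g),\qquad
|\X(\R)|=\bigsqcup_{(s)}Y^s/Z_G(s). \leqno(2.1.3)
$$
Here $(g)$ runs over the conjugacy classes of $G$, and $(s)$ over the
$G$-conjugacy classes of odd involutions.

A quotient stack $[V/\Gamma]$ over $\R$ gives a real orbispace with $Y=V(\C)$
and $\tG=\Gamma(\C)\rtimes\langle c\rangle$, where $c$ denotes complex
conjugation. A pair $(y,s)$ as in $(2.1.2)$ is a descent datum for the complex
point $y$. Hence $(2.1.2)$ is the real locus of the stack, cf.\ \cite{AG1,AG2}.
Both $|I\X|$ and $|\X(\R)|$ take products of stacks to products of spaces.

\begin{st}{Lemma 2.1.1}
The space $|\X(\R)|$ is open and closed in
$$
I^-\X=\{(y,g)\mid y\in Y,\ g\in\tG_y\mbox{ odd}\}/\tG .
$$
\end{st}

\pf The $G$-orbit of $(y,s)$ equals its $\tG$-orbit, because $s$ is odd and
fixes $(y,s)$. So $|\X(\R)|$ is the subspace of $I^-\X$ on which $g$ has
order $2$. By the slice theorem and the finiteness of the isotropy groups, the
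order of $g$ is locally constant. \eop

\subsection{Finite models}

An equivariant deformation retraction of $Y$ induces deformation retractions of
all the spaces above. When a finite model exists, we may therefore assume that
$Y$ itself is a finite $\tG$-CW complex.

\begin{st}{Proposition 2.2.1}
A separated Deligne--Mumford stack $\X$ of finite type over $\R$ has a finite
model if it is {\em(a)} a quotient of a quasi-projective variety by a finite
group scheme, {\em(b)} smooth and proper, or {\em(c)} smooth of dimension one.
\end{st}

\pf In case (a), $Y$ is a semialgebraic set with a semialgebraic action of a
finite group. It retracts equivariantly onto a finite complex by \cite{PS}.

In the other cases, $\X(\C)/C_2$ is a smooth orbifold with isotropy groups of
bounded order. By Pardon \cite{Pa}, every such orbifold, effective or not, has
the form $[P/U(n)]$ for a smooth manifold $P$. The double cover
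$\X(\C)\to\X(\C)/C_2$ pulls back to a double cover $Y\to P$, and we take
$\tG=U(n)\times C_2$. In case (b), $Y$ is compact. In case (c), each end of
$\X(\C)$ is a gerbe over a punctured disc, so $Y$ retracts onto a compact
invariant submanifold with boundary. A compact smooth $\tG$-manifold is a
finite $\tG$-CW complex \cite{Il}. \eop

\section{Betti numbers of real loci}

\subsection{Some preliminary lemmas}

Let
$$
D=\langle a,b\mid a^4=b^2=1,\ bab=a^{-1}\rangle,\qquad
\widetilde D=D\rtimes\langle c\rangle,\quad cac=a^{-1},\ cb=bc .
$$
Thus $D$ is the group of complex points of the real group scheme
$\mu_4\rtimes\Z/2$.

\begin{st}{Lemma 3.1.1}
The $D$-conjugacy classes of odd involutions in $\widetilde D$ are represented
by $c$, $ac$, $bc$ and $a^2bc$. Their centralizers in $D$ are
$\langle a^2,b\rangle$, $\langle a^2,ab\rangle$, $D$ and $D$ respectively.
\end{st}

\pf The element $bc$ is a central involution. So the odd involutions are the
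elements $g\cdot bc$ with $g\in D$ and $g^2=1$. The classes of such $g$ are
represented by $b$, $ab$, $1$ and $a^2$. \eop

\begin{st}{Lemma 3.1.2}
Let $T$ be a finite $C_2$-CW complex with $n_T$ free orbits of cells, and let
$Z$ be a finite free $C_2$-CW complex. Denote both involutions by $w$. Then
$$
\bigl|\,h((Z\times T)/w)-h(Z/w)\,h(T^w)\,\bigr|\le n_T\,h(Z).
$$
\end{st}

\pf The space $(Z\times T)/w$ is obtained from $(Z/w)\times T^w$ by attaching
$n_T$ products of $Z$ with a disc. Each attachment changes $h$ by at most
$h(Z)$. \eop

From now on $E$ is the real elliptic curve $\C/(\Z+i\Z)$, with $c(z)=\bar z$.
Its real locus consists of the two circles $\operatorname{Im}z=0$ and
$\operatorname{Im}z=\frac12$.

\begin{st}{Lemma 3.1.3}
For every $\eta>0$ there is a smooth projective real variety $\tB$ with a real
involution $w$, such that neither $w$ nor $wc$ has a fixed point on $\tB(\C)$,
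and such that $B=\tB/w$ satisfies
$$
h(B(\R))=h(B(\C)),\qquad h(\tB(\C))\le\eta\,h(B(\C)).
$$
\end{st}

\pf Let $m+1$ be a power of $2$. Define commuting involutions $t_1,\dots,t_m$
of $E^m$ as follows: $t_i$ adds $\frac12$ to $z_i$ and, if $i<m$, replaces
$z_{i+1}$ by $-z_{i+1}$. They generate a group $\Lambda\cong(\Z/2)^m$. This
group acts freely on the torus of real parts, as one sees from the least index
occurring in a product. Hence no nontrivial element of
$\Lambda\times\langle c\rangle$ other than $c$ has a fixed point.

Put $A=E^m/\Lambda$ and $M=(\R/\Z)^m/\Lambda$. Let $y_i\in H^1(M;\F_2)$ be the
class dual to $t_i$, and put $y_0=0$. Then $M$ is a tower of $\R\P^1$-bundles,
and
$$
H^*(M;\F_2)=\F_2[y_1,\dots,y_m]/(y_i^2+y_{i-1}y_i).
$$
So $h(M)=2^m$, $y_m^m=y_1\cdots y_m\neq0$, and $y_m^{m+1}=0$. Taking real parts
exhibits $A(\C)\to M$ as a fibre product of $m$ circle bundles with sections.
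Therefore $H^*(A(\C);\F_2)$ is free of rank $2^m$ over $H^*(M;\F_2)$. Also
$A(\R)$ consists of $2^m$ copies of $M$. Thus $h(A(\R))=h(A(\C))=4^m$.

Let $B=A^n$, and let $x$ be the sum of the classes $y_m$ of the $n$ factors.
The corresponding double cover $\tB$ is the quotient of $E^{mn}$ by a subgroup
of index $2$ in $\Lambda^n$. Let $w$ be its deck transformation. Only the last
inequality remains to be arranged.

The Gysin sequence gives $h(\tB(\C))=2\dim\coker(x\cdot)$. Let $\mathcal A$ be
the Hopf algebra $\F_2[x]/(x^{m+1})$, with $x$ primitive. It acts on
$H^*(A(\C);\F_2)$ through $y_m$. The element $1$ generates a free submodule,
which is a direct summand because $\mathcal A$ is self-injective. The tensor
product of a free module with any module is free. Hence $H^*(B(\C);\F_2)$ is
the sum of a free module and a module of dimension $(4^m-m-1)^n$. It follows
that
$$
\frac{h(\tB(\C))}{h(B(\C))}\le\frac2{m+1}+2\Bigl(1-\frac{m+1}{4^m}\Bigr)^n .
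$$
Choose first $m$ and then $n$ large. \eop

The last lemma is the orbifold Chern character, see \cite{AS} for finite groups
and \cite{AR} for compact ones.

\begin{st}{Lemma 3.1.4}
Let $L$ be a compact Lie group and $Y$ a finite $L$-CW complex with finite
isotropy groups. Put $J=\{(y,g)\mid gy=y\}$. There is a natural ring
isomorphism
$$
K^*_L(Y)\otimes\C\cong H^*(J/L;\C).
$$
It sends a vector bundle $V$ to $\sum_\lambda\lambda\,\mathrm{ch}(V_\lambda)$,
where $V_\lambda$ is the bundle on $J$ whose fibre at $(y,g)$ is the
$\lambda$-eigenspace of $g$ on $V_y$.
\end{st}

\pf Since the isotropy groups are finite, $H^*_L(J;\C)=H^*(J/L;\C)$. The formula
therefore defines a multiplicative transformation of $\Z/2$-graded cohomology
theories in $Y$. On an orbit $L/\Gamma$ it is the isomorphism from
$R(\Gamma)\otimes\C$ to the class functions on $\Gamma$. Now use induction on
the cells. \eop

\subsection{Proof of Theorem 1.2}

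(1) Let $Y\subset\C^{N+1}\times\C$ be the quadric
$$
v_0^2+\dots+v_N^2+r^2=1,
$$
with $a(v,r)=(v,-r)$, $b(v,r)=(-v,r)$, and $c$ the usual conjugation. This
defines an action of $\widetilde D$ in which $a^2$ acts trivially. Put
$\X=[Y/D]$.

The elements $ab$ and $a^3b$ have no fixed points. So a subgroup $S\subset D$
with $Y^S\neq\emptyset$ is of one of three kinds.
\begin{itemize}
\item $S\subset\langle a^2\rangle$. Then $Y^S/Z_D(S)=Y/D=\C^{N+1}/\pm1$ is
contractible.
\item $S=\langle a\rangle$. Then $Y^S=\{r=0\}$ is homotopy equivalent to the
$N$-sphere, and $Z_D(S)=\langle a\rangle$ acts trivially on it.
\item $S\subset\langle a^2,b\rangle$ and $S\not\subset\langle a^2\rangle$. Then
$Y^S=\{(0,\pm1)\}$, and $Z_D(S)=\langle a^2,b\rangle$ acts trivially on it.
\end{itemize}
By $(2.1.1)$, $|[B\Pi;\X]|$ is a finite disjoint union of such spaces, indexed
by conjugacy classes of homomorphisms $\Pi\to D$. Its total Betti number is
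thus independent of $N$. For $\Pi=\Z$, the classes of $1,a^2,a,b$ contribute
$1+1+2+2=6$.

We read off the real sectors from Lemma 3.1.1.
\begin{itemize}
\item $Y^c$ is the real $(N+1)$-sphere. Its quotient by $b$ is the suspension
of $\R\P^N$, which has $h=N+1$.
\item $Y^{ac}$ is the set where $v$ is real and $r$ is imaginary. It retracts
onto the $N$-sphere $r=0$, on which $ab$ is antipodal. This sector has $h=N+1$.
\item $Y^{bc}=Y^{a^2bc}$ is the set where $v$ is imaginary and $r$ is real. It
consists of two copies of $\R^{N+1}$, exchanged by $a$. Each of the two sectors
is $\R^{N+1}/\pm1$, which has $h=1$.
\end{itemize}
The total is $2N+4$.

Finally, let $D$ act faithfully on $\C^2$, with $a=\operatorname{diag}(i,-i)$
and with $b$ exchanging the coordinates. Together with conjugation this is a
real-linear action of $\widetilde D$. The stack $\X_N=[(Y\times\C^2)/D]$ has
trivial generic isotropy, and all of its sectors retract onto those of $\X$.

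\medskip

(2) Let $H$ be the smooth projective curve $y^2=f(x)$, where $f$ is a real
polynomial of degree $6$ with six distinct real roots. Let $\iota$ be the
hyperelliptic involution. Then $h(H)=6$, $H/\iota=\P^1$, and $H^\iota$ consists
of six real points. Each of $H^+=H^c$ and $H^-=H^{\iota c}$ consists of three
circles, and $\iota$ acts on every one of these circles as a reflection.

Let $\widetilde D$ act on $Y=E\times H$ by
$$
a(z,p)=(z,\iota p),\qquad b(z,p)=(z+\tfrac12,p),\qquad c(z,p)=(\bar z,\bar p),
$$
and put $\X=[Y/D]$. Only elements of $\langle a\rangle$ have fixed points among
those of $D$, so the isotropy groups are $\langle a^2\rangle$ and
$\langle a\rangle$. The sectors of $1$ and $a^2$ are each the product of an
elliptic curve with $\P^1$. The sector of $a$ is $E\times H^\iota$. Hence
$h(|I\X|)=8+8+24=40$.

The elements $bc$ and $a^2bc$ have no fixed points. The sector of $c$ is
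$(E(\R)/b)\times H^+$, a union of six tori. The sector of $ac$ is
$(E(\R)\times H^-)/ab$, a union of six Klein bottles. Hence $h(|\X(\R)|)=48$.

\medskip

(3) Let $\lambda\in\C^*$ act on $\C^3\setminus0$ by
$(\lambda z_1,\lambda z_2,\lambda^2u)$, and define
$$
\alpha(z_1,z_2,u)=(z_1,-z_2,-u),\qquad \beta(z_1,z_2,u)=(z_2,z_1,u).
$$
Then $\beta\alpha\beta=-\alpha$, where $-\alpha$ is the product of $\alpha$
with $-1\in\C^*$. Let $G$ be the group generated by $\C^*$, $\alpha$ and
$\beta$. Let $G_0=\C^*\times\langle\alpha\rangle$, a subgroup of index $2$.

Take $\tB$ and $w$ from Lemma 3.1.3. Let $G$ act on $\tB\times H$ through
$G/\C^*\cong(\Z/2)^2$, with $\alpha$ acting by $\iota$ and $\beta$ by $w$.
Everything is defined over $\R$. Put
$$
\X=[(\tB\times H\times(\C^3\setminus0))/G],\qquad
\CC=[(H\times(\C^3\setminus0))/G_0].
$$
The stack $\X$ is smooth and proper, with projective coarse space and trivial
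generic isotropy. The element $\beta$ induces involutions of $|I\CC|$ and
$|\CC(\R)|$, which we denote by $w$. Since $w$ and $wc$ have no fixed points on
$\tB(\C)$, we have
$$
|I\X|=(\tB(\C)\times|I\CC|)/w,\qquad
|\X(\R)|=(\tB(\R)\times|\CC(\R)|)/w. \leqno(3.2.1)
$$
We now compute the fixed sets of $w$ in $|I\CC|$ and $|\CC(\R)|$.

The elements of $G_0$ with fixed points are $\pm1$, $\pm\alpha$ and
$\pm i\alpha$. The last four sectors are permuted by $w$ without a fixed
sector. The sector of $-1$ is $H/\iota$. It is fixed pointwise and has $h=2$.

The sector of $1$ is $(H\times S)/\alpha$, where $S=(\C^3\setminus0)/\C^*$. The
fixed set of $w$ in it is the image of
$$
(H\times S^\beta)\cup(H^\iota\times S^{\alpha\beta}).
$$
Here $S^\beta=\{z_2=\pm z_1\}$ and $S^{\alpha\beta}=\{z_2=\pm iz_1\}$. These are
four copies of $\P^1$ which meet only at the point $o=[0,0,1]$, and $\alpha$
exchanges the two members of each pair. So the fixed set contains
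$(H/\iota)\times\{o\}$ as a retract, and the complement is the disjoint union of
$H\times\C$ and six copies of $\C$. Its total Betti number is $2+6+6$.
Altogether,
$$
h(|I\CC|^w)=16. \leqno(3.2.2)
$$

Every odd involution in $G_0\rtimes\langle c\rangle$ is conjugate under $\C^*$
to exactly one of $c$ and $\alpha c$. Both have centralizer
$\R^*\times\langle\alpha\rangle$ in $G_0$. Let
$\Sigma=(\R^3\setminus0)/\R^*$, which is the unit sphere modulo
$(x_1,x_2,x_3)\mapsto(-x_1,-x_2,x_3)$. Then $\Sigma^{\alpha\beta}$ is empty. The
set $\Sigma^\beta=\{x_2=\pm x_1\}$ is a circle, made of two arcs joining the
poles, and $\alpha$ acts freely on it.

The sector of $c$ is $(H^+\times\Sigma)/\alpha$, with $w$ induced by $\beta$.
Its fixed set is $(H^+\times\Sigma^\beta)/\alpha$, a union of three Klein
bottles.

The sector of $\alpha c$ is $(H^-\times\Sigma)/\alpha$, in the coordinates
$(z_1,z_2,u)=(x_1,ix_2,ix_3)$. Here $w$ is induced by $i\beta$, which
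centralizes $\alpha c$. This element acts trivially on $H^-$. On $\Sigma$ it
acts by $(-x_2,x_1,-x_3)$, that is, as $\alpha\beta$. The fixed set is therefore
$(H^\iota\times\Sigma^\beta)/\alpha$, a union of six circles. Altogether,
$$
h(|\CC(\R)|^w)=12+12=24. \leqno(3.2.3)
$$

Both $|I\CC|$ and $|\CC(\R)|$ are compact semialgebraic sets, so they are
finite $C_2$-CW complexes. They do not depend on $\eta$. We have
$\tB(\R)/w=B(\R)$, and $h(\tB(\R))\le h(\tB(\C))$ by $(1.1)$. Lemmas 3.1.2 and
3.1.3 applied to $(3.2.1)$ now give a constant $k$, independent of $\eta$, with
$$
h(|I\X|)\le(16+k\eta)\,h(B(\C)),\qquad
h(|\X(\R)|)\ge(24-k\eta)\,h(B(\C)).
$$
For small $\eta$ the ratio exceeds $1$. By the K\"unneth formula, the powers of
$\X$ have arbitrarily large ratio.

\medskip

(4) Let $G\cong(\Z/2)^2$ be the group of even sign changes of $(x,y,z)$, and
let $\tG=G\times\langle c\rangle$. Consider the affine curve
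$$
Y=\{(x,y,z,t)\mid xy=yz=zx=0,\ x^2+y^2+z^2=t^2-1\}.
$$
The quotient $Y/G$ consists of three copies of the $t$-plane, glued at $t=1$
and at $t=-1$. It has $h=3$. Each nontrivial sector is one of these copies. So
$h(|I\X|)=6$.

The sector of $c$ consists of three copies of $\{t\in\R\mid |t|\ge1\}$, glued at
$\pm1$. It has $h=2$. For $g\ne1$, the sector of $gc$ consists of one copy of
this set and two copies of $[-1,1]$, glued at $\pm1$. It is homotopy equivalent
to a circle. So $h(|\X(\R)|)=8$.

\medskip

(5) Keep the same group, and let $q$ be a real polynomial with $n$ distinct
real roots. Consider the affine surface
$$
Y=\{(x,y,z,t)\mid xy=0,\ x^2+y^2+z^2+q(t)^2=0\}.
$$
At each point of $Y$ one of $x,y$ vanishes, so every sign change agrees there
with an even one. Hence $(x^2,y^2,t)$ identifies $Y/G$ with the contractible
set $\{(u,v,t)\in\C^3\mid uv=0\}$. Each nontrivial sector is identified with
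$\C$ by $t$. On the other hand, the sector of $c$ is $Y(\R)/G$, which consists
of $n$ points. \eop

\subsection{Proof of Theorem 1.3}

Let $Y$ be a finite model. Let $\xi$ be the complex line on which $\tG$ acts by
$\varepsilon$. Put
$$
M=K^*_{\tG}(Y),\qquad M'=K^*_{\tG}(Y;\Z/2).
$$
By induction on the cells, $M$ is a finitely generated abelian group and $M'$
is a finite $2$-group. Both are modules over $R(\tG)$, in which $\xi^2=1$. The
universal coefficient sequence embeds $M/2M$ in $M'$ as a submodule. We write
$\ell(A)=\log_2|A|$ for a finite $2$-group $A$.

Apply Lemma 3.1.4 with $L=\tG$. Since $c_1(\xi)$ is torsion, $\xi$ corresponds
to the locally constant function $(y,g)\mapsto\varepsilon(g)$. The
$(-1)$-eigenspace of $\xi$ on $M\otimes\C$ is therefore $H^*(I^-\X;\C)$. By
Lemma 2.1.1,
$$
h_\Q(|\X(\R)|)\le h_\Q(I^-\X)=\rank M/(1+\xi)M. \leqno(3.3.1)
$$
The rank of an abelian group is at most the length of its reduction mod $2$,
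provided the group is finitely generated. Also, the kernel and cokernel of an
endomorphism of a finite group have equal order. Hence
$$
\begin{aligned}
\rank M/(1+\xi)M&\le\ell\bigl(\coker(1-\xi\mid M/2M)\bigr)\\
&=\ell\bigl(\ker(1-\xi\mid M/2M)\bigr)\le\ell\bigl(\ker(1-\xi\mid M')\bigr).
\end{aligned} \leqno(3.3.2)
$$

Let $S(\xi)$ be the unit circle of $\xi$. The Thom isomorphism \cite{Se} gives
the Gysin sequence
$$
\cdots\to M'\xrightarrow{\,1-\xi\,}M'\to K^*_{\tG}(Y\times S(\xi);\Z/2)\to
M'\to\cdots ,
$$
from which
$$
\ell\bigl(K^*_{\tG}(Y\times S(\xi);\Z/2)\bigr)
=2\,\ell\bigl(\ker(1-\xi\mid M')\bigr). \leqno(3.3.3)
$$
The circle $S(\xi)$ has one orbit of $0$-cells and one orbit of $1$-cells, both
of type $\tG/G$. Since $K^*_{\tG}(Y\times\tG/G)=K^*_G(Y)$, the exact sequence of
this filtration gives
$$
\ell\bigl(K^*_{\tG}(Y\times S(\xi);\Z/2)\bigr)\le2\,\ell\bigl(K^*_G(Y;\Z/2)\bigr).
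\leqno(3.3.4)
$$
By universal coefficients, $\ell(K^*_G(Y;\Z/2))=\rank K^*(\X)+2\tau$. Together
with $(3.3.1)$--$(3.3.4)$, this proves the inequality. The identity
$\rank K^*(\X)=h_\Q(|I\X|)$ is Lemma 3.1.4 with $L=G$. \eop

\subsection{Proof of Theorem 1.4}

(1) The real locus of a smooth stack of dimension at most one is the space
underlying an orbifold of dimension at most one. Hence
$h(|\X(\R)|)=h_\Q(|\X(\R)|)$. Since $h_\Q(|I\X|)\le h(|I\X|)$, it suffices by
Theorem 1.3 to show that $K^*(\X)$ is torsion free. In dimension zero it is a
sum of representation rings. So let $\X$ be a curve.

Remove collars of the ends, and let $\CC$ be a connected component of the
resulting compact orbifold. Its underlying space $\Sigma$ is a compact oriented
surface. Let $\Gamma$ be the generic isotropy group. Choose a nonempty finite
set $P$ of interior points which contains all points with larger isotropy. Near
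$p\in P$ the orbifold is $\mathcal D_p=[D^2/\Gamma_p]$, where $\Gamma_p$ acts by
rotations through the cyclic group $\Gamma_p/\Gamma$. Let $\mathcal U$ be the
complement of the interiors of these discs, and let $\Sigma_0$ be its
underlying surface.

The irreducible representations of the isotropy groups form a finite covering
$\widehat\Sigma\to\Sigma_0$. Let $\partial'$ be the part of
$\partial\widehat\Sigma$ which lies over the boundaries of the discs. Segal's
spectral sequence \cite{Se} converges to $K^*(\mathcal U)$. It starts from the
cohomology of $\Sigma_0$ with coefficients in the local system of
representation rings, which is $H^*(\widehat\Sigma;\Z)$. This vanishes above
degree one, because $\Sigma_0$ is connected with nonempty boundary. The same
argument applies to the boundary circles. For $j=0,1$ we obtain isomorphisms
compatible with restriction,
$$
K^j(\mathcal U)\cong H^j(\widehat\Sigma;\Z),\qquad
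\bigoplus_pK^j(\partial\mathcal D_p)\cong H^j(\partial';\Z).
$$
In particular $K^*(\mathcal U)$ is free. Moreover, $K^0(\mathcal D_p)=R(\Gamma_p)$
and $K^1(\mathcal D_p)=0$.

The restriction $K^0(\mathcal D_p)\to K^0(\partial\mathcal D_p)$ is the map
$R(\Gamma_p)\to R(\Gamma)^{\Gamma_p}$, and it is onto. Indeed, since
$\Gamma_p/\Gamma$ is cyclic, an irreducible character of $\Gamma$ extends to its
stabilizer in $\Gamma_p$ \cite[Cor.~11.22]{Is}. Inducing this extension to
$\Gamma_p$ gives a character which restricts to the sum over the orbit.

The Mayer--Vietoris sequence now shows that $K^1(\CC)$ embeds in
$K^1(\mathcal U)$. It also gives an exact sequence
$$
0\to\coker\bigl(H^1(\widehat\Sigma;\Z)\to H^1(\partial';\Z)\bigr)\to K^0(\CC)\to
K^0(\mathcal U)\oplus\bigoplus_pR(\Gamma_p).
$$
The cokernel embeds in $H^2(\widehat\Sigma,\partial';\Z)$. This group is free,
because $\widehat\Sigma$ is an oriented surface. So $K^*(\CC)$ is torsion free.

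\medskip

(2) Let $Y$ be a finite model. Then $Q=Y/G$ is a finite complex with a cellular
involution $\sigma$, induced by the odd elements. Let $Q'\subset Q$ be the
invariant subcomplex on which $|G_y|$ is even.

By hypothesis, $G_y$ has a characteristic subgroup $O_y$ of odd order and of
index $1$ or $2$. If the index is $2$, all involutions of $G_y$ are conjugate by
Sylow's theorem. So the part of $|I\X|$ where $g$ has order $2$ maps
homeomorphically onto $Q'$. This part and the part where $g=1$ are open and
closed, whence
$$
h(Q)+h(Q')\le h(|I\X|). \leqno(3.4.1)
$$

Consider the projection $\pi:|\X(\R)|\to Q^\sigma$. Its fibre over the orbit of
$y$ is the set of $G_y$-conjugacy classes of odd involutions in $\tG_y$. The
group $\tG_y/O_y$ has order $2$ or $4$, so it is abelian. By Sylow's theorem
again, the fibre is in bijection with the set of odd involutions of this
quotient. It thus has one element if $|G_y|$ is odd. If $|G_y|$ is even, it has
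two elements or none, according as $\tG_y/O_y$ is $(\Z/2)^2$ or $\Z/4$.

The image $F$ of $\pi$ is closed in $Q^\sigma$, and we claim that it is also
open. Let $y$ represent a point of $F$. By the slice theorem, a nearby point of
$Q^\sigma$ is represented by some $y'$ with $\tG_{y'}\subset\tG_y$, and
$\tG_{y'}$ contains an odd element $g$. Since $\tG_y/O_y$ has exponent $2$, the
order $m$ of $g^2$ is odd. Then $g^m$ is an odd involution fixing $y'$, which
proves the claim.

If moreover $|G_{y'}|$ is even, the inclusion induces an isomorphism
$\tG_{y'}/O_{y'}\cong\tG_y/O_y$, and hence a bijection of fibres. So $\pi$ is a
double covering over $F'=F\cap Q'$, and is bijective over $F\setminus F'$.

The map $\pi$ is proper with finite fibres. For a double covering, the cokernel
of $\F_2\to\pi_*\F_2$ is the constant sheaf $\F_2$, by the trace. We therefore
have an exact sequence of sheaves on $F$,
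$$
0\to\F_2\to\pi_*\F_2\to(\F_2)_{F'}\to0 .
$$
Since $F$ and $F'$ are open and closed in $Q^\sigma$ and $(Q')^\sigma$
respectively, $(1.1)$ gives
$$
h(|\X(\R)|)\le h(F)+h(F')\le h(Q^\sigma)+h((Q')^\sigma)\le h(Q)+h(Q').
$$
With $(3.4.1)$, this is $(1.2)$. \eop

\end{document}
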